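\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\Sha}{Sha}

\newtheorem{thmLetter}{Theorem}
\renewcommand{\thethmLetter}{\Alph{thmLetter}}
\newtheorem{corLetter}{Corollary}
\renewcommand{\thecorLetter}{\Alph{corLetter}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{An elementary computation of the $L$-function of\\
$y^2=x^3+bx+t^{3^n+1}$ in characteristic $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

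\begin{abstract}
We give a short proof of Leterrier's formula for the $L$-function of the
elliptic curve $y^2=x^3+bx+t^{q+1}$ over $\F_{q^2}(t)$, where $q=3^n$.
After the substitution $y=z+t^q-t$, the condition for this equation to have
a solution $x$ in a given finite field becomes $\F_3$-affine in $t$. This
counts the solutions over all extensions of $\F_{q^2}$ at once, without
character sums, auxiliary curves or the Riemann hypothesis.
\end{abstract}

\section{Introduction and main results}

Elkies \cite{Elkies} and Shioda \cite{Shioda} discovered that Mordell--Weil
groups over global function fields can give very dense lattice packings.
In their method, the rank of the lattice and a bound on its covolume are
both read from an $L$-function. Leterrier \cite{Let22} applied the method
to the curves
\begin{equation}\label{eq:E}
E_{n,b}\;:\quad y^2=x^3+bx+t^{3^n+1}
\end{equation}
in characteristic $3$. The purpose of this note is to give a simpler proof
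of his main theorem.

\begin{thmLetter}[Leterrier]\label{thm:A}
Let $q=3^n$ with $n\ge1$, and suppose that $b\in\F_q^\times$ satisfies
$b^{(q-1)/2}=(-1)^{n+1}$. Then
\[
L\big(E_{n,b}/\F_{q^2}(t),\,T\big)=(1-q^2T)^{2q}.
\]
Consequently $E_{n,b}$ has analytic rank $2\cdot3^n$ over $\F_{q^2}(t)$.
\end{thmLetter}

From now on $n,q,b$ are as in the theorem, and we write $k=\F_{q^2}$,
$K=k(t)$ and $E=E_{n,b}$.

To state the application to packings, let $L_n\subset E(K)$ be the
\emph{narrow Mordell--Weil lattice}: the group of points having
non-singular reduction on the minimal model at every place, with the
quadratic form $\hat h(P)=\lim_{m\to\infty}4^{-m}\deg x(2^mP)$. A lattice
$L$ of rank $r$ and minimal length $\lambda_1$ has \emph{center density}
$\delta(L)=(\lambda_1/2)^r/\covol(L)$.

\begin{corLetter}[Leterrier]\label{cor:A}
The lattice $L_n$ has rank $2\cdot3^n$, and
\[
\delta(L_n)\;\ge\;\Big(\frac{3^{n-1}+1}{4}\Big)^{3^n}\cdot
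3^{-n(3^{n-1}-1)/2\,-\,1/2}.
\]
\end{corLetter}

The cases $n=4$ and $n=5$ are the packings in dimensions $162$ and $486$
with which \cite{Let22} improved the previous records.

\subsection{Outline of the proofs}

Theorem~\ref{thm:A} is proved in section~\ref{sec:thm}. By a routine
reduction (subsections \ref{sub:L} and \ref{sub:red}), it says that
\eqref{eq:E} has $|F|^2+2q|F|$ solutions $(x,y,t)$ in every finite
extension $F$ of $k$. In subsection~\ref{sub:count} we sort these solutions
by the value of
\[
z=y-t^q+t .
\]
One polynomial identity shows that each $z\in F$ accounts for exactly $|F|$
solutions, except for the $q$ roots of $z^q+z$, which account for $3|F|$
each. This gives the count.

The proof in \cite{Let22} sorts the solutions by $t$ instead, which leads
to sums of Legendre symbols. To evaluate them, it finds the zeta function
of the curve $u^3+bu=v^{q+1}$ from a point count, the genus and Weil's
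Riemann hypothesis, and then passes to an elliptic quotient using the
divisibility of zeta numerators in a covering. A second approach, through
Jacobi sums and the explicit evaluation of Gauss sums, is sketched at the
end of \cite[section~2]{Let22}; Jacobi sums are also the tool of the thesis
\cite{Let24}. Our count uses none of these. Its only input is the additive
form of Hilbert's Theorem~90 for finite fields.

For completeness, section~\ref{sec:cor} deduces Corollary~\ref{cor:A}.
That deduction follows Elkies, Shioda and Leterrier, and we claim nothing
new in it.

\begin{rmk}
Counting points on Artin--Schreier varieties by means of quadratic trace
forms is classical; see \cite{GV} for curves and \cite{BO} for
hypersurfaces. The closest antecedent of our substitution is a relation
from the theory of the van der Geer--van der Vlugt curves $u^p-u=tR(t)$,
where $R$ is additive and $p$ is odd. Over a large enough field, and modulo
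polynomials $h^p-h$, one can write $tR(t)$ as a constant times the square
of an additive polynomial (see \cite{GV,BHMSSV}, and
\cite[Lemma~2.3]{ITT} for a formulation by adjoints). The case $z=0$ of our
identity \eqref{eq:key} is an instance of this relation. Ito, Takeuchi and
Tsushima \cite{ITT} combine the relation with $\ell$-adic cohomology, Gauss
sums and the Hasse--Davenport theorem to obtain the zeta functions of those
curves. The observation made here is that on the \emph{surface}
\eqref{eq:E} this square can be cancelled against $y^2$, so that no Gauss
sum remains to be evaluated.
\end{rmk}

\section{Proof of theorem A}\label{sec:thm}

\subsection{Definition of the \texorpdfstring{$L$}{L}-function}\label{sub:L}

By definition $L(E/K,T)=\prod_v L_v(T)^{-1}$, where $v$ runs over the
places of $K$. Only two kinds of local factor will occur. If the reduction
at $v$ is additive, then $L_v(T)=1$. If the reduction $\overline{E_v}$ is
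good and $v$ has degree $d$, then
\[
L_v(T)=1-a_vT^d+q^{2d}T^{2d}=(1-\alpha_vT^d)(1-\alpha_v'T^d),
\]
where $a_v=q^{2d}+1-|\overline{E_v}(\F_{q^{2d}})|$. In that case
\cite[Theorem~V.2.3.1]{AEC} gives, for all $m\ge1$,
\begin{equation}\label{eq:ext}
\alpha_v^m+(\alpha_v')^m=q^{2dm}+1-|\overline{E_v}(\F_{q^{2dm}})| .
\end{equation}

\subsection{Reduction to a point count}\label{sub:red}

For $j\ge1$, let $N_j$ be the number of triples
$(x,y,t)\in(\F_{q^{2j}})^3$ satisfying \eqref{eq:E}.

\begin{prop}\label{prop:red}
The curve $E$ has good reduction at the finite places of $K$ and additive
reduction at $\infty$. Moreover,
\begin{equation}\label{eq:logL}
\log L(E/K,T)=\sum_{j\ge1}\big(q^{4j}-N_j\big)\frac{T^j}{j}.
\end{equation}
\end{prop}

\begin{proof}
Equation \eqref{eq:E} has discriminant $-b^3\in k^\times$, which settles
the finite places. At $\infty$, put $s=1/t$ and let $\mu$ be the positive
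integer $(q+3)/6$. In the coordinates $X=s^{2\mu}x$, $Y=s^{3\mu}y$, the
equation reads
\begin{equation}\label{eq:inf}
Y^2=X^3+bs^{4\mu}X+s^2 .
\end{equation}
It reduces to the cuspidal cubic $Y^2=X^3$, so it is enough to show that it
is minimal. Completing the square in a minimal equation gives a minimal
equation of the form $Y'^2=f(X')$. This is obtained from \eqref{eq:inf} by
a substitution $X=u^2X'+r$, $Y=u^3Y'$, and $u,r\in k[[s]]$ because
\eqref{eq:inf} is integral \cite[Proposition~VII.1.3]{AEC}. Then
\[
u^6f(0)=r^3+bs^{4\mu}r+s^2 .
\]
Since $r^3\in k[[s^3]]$, the coefficient of $s^2$ on the right is $1$.
Hence $u$ is a unit, and \eqref{eq:inf} is minimal.

Now take the logarithm of the Euler product. The coefficient of $T^j/j$ is
the sum of $d\,\big(\alpha_v^{j/d}+(\alpha_v')^{j/d}\big)$ over the finite
places $v$ whose degree $d$ divides $j$. These places are the Galois orbits
over $k$ of elements $t\in\F_{q^{2j}}$, a place of degree $d$ being an
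orbit of size $d$. By \eqref{eq:ext}, each $t$ therefore contributes
$q^{2j}$ minus the number of pairs $(x,y)\in(\F_{q^{2j}})^2$ satisfying
\eqref{eq:E}. Summing over $t$ gives $q^{4j}-N_j$.
\end{proof}

\subsection{Number of points on the affine surface}\label{sub:count}

Fix $j\ge1$ and put $F=\F_{q^{2j}}$. Choose $\beta\in k$ with $\beta^2=-b$.
The integer $(q-1)/2=1+3+\dots+3^{n-1}$ has the parity of $n$, so the
hypothesis on $b$ gives $\beta^{q-1}=(-1)^n(-1)^{n+1}=-1$. Thus
\[
\beta^q=-\beta .
\]
Consider the non-zero $\F_3$-linear form
\[
\ell:F\longrightarrow\F_3,\qquad \ell(a)=\Tr_{F/\F_3}(a/\beta^3).
\]

\begin{lemma}\label{lem:ell}
Let $a\in F$.
\begin{enumerate}
\item[(i)] The equation $x^3+bx=a$ has three solutions in $F$ if
$\ell(a)=0$, and none otherwise.
\item[(ii)] We have $\ell(a^q+a)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $x=\beta u$, the equation in (i) becomes $u^3-u=a/\beta^3$. The
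additive map $u\mapsto u^3-u$ on $F$ has kernel $\F_3$, and its image is
the kernel of the trace (Hilbert's Theorem~90). This proves (i). For (ii),
we have $a^q/\beta^3=-(a/\beta^3)^q$, and conjugate elements have the same
trace.
\end{proof}

\begin{prop}\label{prop:count}
We have $N_j=|F|^2+2q|F|$.
\end{prop}

\begin{proof}
Substitute $y=z+t^q-t$; the map $(z,t)\mapsto(y,t)$ is a bijection of
$F^2$. In characteristic $3$ we have $(t^q-t)^2-t^{q+1}=t^{2q}+t^2$, so
\begin{equation}\label{eq:key}
\begin{aligned}
y^2-t^{q+1}&=z^2-zt^q+zt+t^{2q}+t^2\\
&=z^2-(z^q+z)\,t^q+(w^q+w),\qquad\text{where } w=t^2+zt .
\end{aligned}
\end{equation}
By Lemma~\ref{lem:ell}, $N_j$ is therefore three times the number of pairs
$(z,t)\in F^2$ with
\begin{equation}\label{eq:lin}
\ell\big(z^2-(z^q+z)\,t^q\big)=0 .
\end{equation}
We count these pairs for each $z$ separately.
\begin{itemize}
\item If $z^q+z\ne0$, then $t\mapsto z^2-(z^q+z)t^q$ permutes $F$. Hence
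\eqref{eq:lin} holds for exactly $|F|/3$ values of $t$.
\item If $z^q+z=0$, then $(z^2)^q=z^2$, so $2\ell(z^2)=0$ by
Lemma~\ref{lem:ell}(ii). Hence \eqref{eq:lin} holds for all $|F|$ values
of $t$.
\end{itemize}
The roots of $z^q+z$ are the $q$ elements of $\beta\F_q\subset F$.
Altogether,
\[
N_j=3\Big((|F|-q)\,\frac{|F|}{3}+q\,|F|\Big)=|F|^2+2q|F| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Proposition~\ref{prop:count} says that $q^{4j}-N_j=-2q\cdot q^{2j}$ for
every $j\ge1$. Inserting this in \eqref{eq:logL}, we obtain
\[
\log L(E/K,T)=-2q\sum_{j\ge1}\frac{(q^2T)^j}{j}=2q\log(1-q^2T).
\]
So $L(E/K,T)=(1-q^2T)^{2q}$, which vanishes to order $2q$ at $T=|k|^{-1}$.
\end{proof}

\begin{rmk}
The $q$ exceptional values of $z$ come from points of $E(K)$. For
$z\in\beta\F_q$, put $W=t^2+zt-z^2\in k[t]$. Then \eqref{eq:key} reads
$y^2-t^{q+1}=W^q+W$, and a telescoping sum shows that
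\[
\Big(-\beta\sum_{i=0}^{n-1}(W/\beta^3)^{3^i},\;\;t^q-t+z\Big)\in E(K).
\]
This point and the two obtained by adding $\pm\beta$ to its first
coordinate specialize to the $3|F|$ solutions belonging to $z$. For $n=1$,
$b=1$ and $z=0$, it is the negative of the point $(t^2,-t^3+t)$ listed in
\cite[subsection~3.3]{Let22}.
\end{rmk}

\section{Proof of corollary A}\label{sec:cor}

\subsection{The Birch--Swinnerton-Dyer formula and Shioda's bound}

We use two general theorems, neither of which was needed for
Theorem~\ref{thm:A}. Let $A$ be an elliptic curve over $K=k(t)$ whose
minimal discriminant has degree $12\chi>0$. Write $c(A)$ for the product of
its Tamagawa numbers, $\Reg(A)$ for the square of the covolume of
$A(K)/A(K)_{\mathrm{tors}}$ with respect to $\hat h$, and $A(K)^0$ for its
narrow Mordell--Weil lattice. The quotient $A(K)/A(K)^0$ embeds in the
product of the local groups of rational components, so its order divides
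$c(A)$.

\begin{thm}[Tate, Milne; see {\cite[Lecture~1, \S12]{Ulmer}} and
\cite{Gross}]\label{thm:BSD}
If $A$ is isotrivial, then the rank $r$ of $A(K)$ equals the analytic rank,
the Tate--Shafarevich group $\Sha(A)$ is finite, and
\[
\frac{L(A/K,T)}{(1-|k|T)^r}\bigg|_{T=|k|^{-1}}
=\frac{|\Sha(A)|\cdot\Reg(A)\cdot c(A)}
{|A(K)_{\mathrm{tors}}|^2\cdot|k|^{\chi-1}} .
\]
\end{thm}

\begin{thm}[Shioda; see {\cite[Theorem~6.44]{SS}}]\label{thm:Shioda}
Every non-zero $P\in A(K)^0$ satisfies $\hat h(P)\ge2\chi$. Hence $A(K)^0$
has no torsion.
\end{thm}

\subsection{Lower bound on the packing density}

\begin{proof}[Proof of Corollary~\ref{cor:A}]
The minimal equation \eqref{eq:inf} has discriminant $-b^3s^{12\mu}$, so
$\chi=\mu=(3^{n-1}+1)/2$ for $E$. It has $b_2=0$, $a_6=b_6=s^2$ and
$b_8=-b^2s^{8\mu}$. Step~5 of Tate's algorithm \cite[IV.9]{ATAEC} then
gives reduction type IV, and $c(E)=3$ because $a_6/s^2=1$ is a square.

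It follows that $[E(K):L_n]$ divides $3$. Since $L_n$ has no torsion,
$E(K)_{\mathrm{tors}}$ is killed by $3$. The third division polynomial of
$E$ is the non-zero constant $-b^2$, so $E(K)_{\mathrm{tors}}$ is trivial.

As $j(E)=0$, Theorem~\ref{thm:BSD} applies. Together with
Theorem~\ref{thm:A}, it shows that $L_n$ has rank $2q$ and that
$3\,|\Sha(E)|\Reg(E)=q^{2\mu-2}$. Therefore
\[
\covol(L_n)\le3\Reg(E)^{1/2}\le3^{1/2}q^{\mu-1}.
\]
Theorem~\ref{thm:Shioda} gives $\lambda_1^2\ge2\mu$, and so
\[
\delta(L_n)\ge\frac{(2\mu/4)^{q}}{3^{1/2}\,q^{\mu-1}}
=\Big(\frac{3^{n-1}+1}{4}\Big)^{3^n}\cdot3^{-n(3^{n-1}-1)/2\,-\,1/2}.
\qedhere
\]
\end{proof}

\end{document}
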